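\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{claim}[equation]{Claim}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{que}[equation]{Question}
\newtheorem{rem}[equation]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{On small eigenvalues and the topology of their sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondal showed that the set $\{\lambda_1>\frac14\}$ is unbounded in the moduli space $\M_2$ and disconnects it. We prove that in every genus the set $\{\lambda_{2g-3}>\frac14\}$ is unbounded in $\M_g$, and that its complement has at least as many components as there are connected trivalent graphs with $2g-2$ vertices. For $\lambda_1$ we obtain the exact count: $\{\lambda_1\le\frac14\}$ has two components if $g=2$ and one if $g\ge3$. In genus two the lift of $\{\lambda_1>\frac14\}$ to Teichm\"uller space is contractible. The results on $\lambda_1$ rest on the genus-independent estimate $\|d\lambda\|>\lambda(1-4\lambda)$ in the Teichm\"uller metric.
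\end{abstract}

\maketitle

\section*{Introduction}
Hyperbolic surfaces in this paper are closed, connected and oriented, of genus $g\ge2$. The \emph{Laplacian} of such a surface $S$ is $\Delta=\dv\nabla$, and $\lambda$ is an \emph{eigenvalue} if $\Delta f+\lambda f=0$ for some $f\neq0$. Listed with multiplicity, the eigenvalues
\begin{equation*}
0=\lambda_0(S)<\lambda_1(S)\le\lambda_2(S)\le\cdots
\end{equation*}
are continuous functions on the Teichm\"uller space $\T_g$ and on the moduli space $\M_g$. Those in $(0,\frac14]$ are called \emph{small}. We put
\begin{equation*}
\B_g^k(c)=\{S\in\M_g:\lambda_k(S)>c\}.
\end{equation*}
From now on, notation such as $\{\lambda_k\le c\}$ refers to subsets of $\T_g$.

Buser showed that $\lambda_{2g-3}$ can be arbitrarily close to zero \cite[\S8.1]{B}, and Otal and Rosas showed that $\lambda_{2g-2}$ is never small \cite{O-R}; see \cite{BMM} for a survey. In the other direction, Jammes proved that $\lambda_{2g-3}>\frac14$ when the systole exceeds $3.46$ \cite{Ja}. Hide and Magee constructed surfaces of growing genus with $\lambda_1\to\frac14$ \cite{H-M}, and this is now known to be the typical behaviour \cite{A-M,HMT}. Whether $\lambda_1\ge\frac14$ occurs in arbitrarily large genus is still open; see \cite{H-P}.

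Our subject is the shape of the sets $\B_g^k(c)$ and of their complements. The closest earlier result is due to Mondal \cite{M}.

\begin{thm}[Mondal]\label{mondal}
The set $\B_2^1(\frac14)$ is unbounded, and its complement in $\M_2$ is disconnected.
\end{thm}

\subsection{Higher genus}
In genus two a small $\lambda_1$ is simple, and Mondal's proof follows the isotopy class of the nodal set of its eigenfunction. For $g\ge3$ small eigenvalues can be multiple and nodal sets can change their topology, so this invariant is lost. Moreover, since $1=2g-3$ when $g=2$, there are two natural ways to extend the statement.

\begin{que}
Let $g\ge3$. Does $\B_g^1(\frac14)$ disconnect $\M_g$? Does $\B_g^{2g-3}(\frac14)$?
\end{que}

We show that the first set never does and that the second always does.

\subsection{Critical points}
An invariant gives only a lower bound for the number of components. For an upper bound one must exclude components surrounding a local minimum of the eigenvalue. We do this for $\lambda_1$ by showing that a small eigenvalue can always be moved to first order. In genus two this gives a complete description of both sets in Theorem \ref{mondal}.

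\section{Results}
A \emph{multicurve} is a possibly empty family of disjoint, non-contractible, pairwise non-isotopic simple closed curves, taken up to isotopy. Its \emph{pieces} are the components of its complement. A \emph{splitting} is a multicurve with $2g-2$ pieces in which each curve borders two different pieces. The pieces of a splitting are pairs of pants and one-holed tori. Up to the mapping class group, splittings are classified by their dual graphs, with a loop added for each one-holed torus. So the number $t_g$ of their types is the number of connected trivalent graphs with $2g-2$ vertices, loops and multiple edges being allowed. This sequence begins $2,5,17,71$ and grows superexponentially.

Our first result extends Theorem \ref{mondal} to every genus.

\begin{thm}\label{sep}
Let $g\ge2$ and $0<c\le\frac14$. Then $\M_g\setminus\B_g^{2g-3}(c)$ has at least $t_g$ components. The set $\B_g^{2g-3}(c)$ is unbounded; in fact it contains surfaces with $3g-4$ arbitrarily short simple closed geodesics.
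\end{thm}

\noindent\textbf{Sketch of the proof.}
Straightening the superlevel sets of a function $f$ turns it into a step function $\hat f$. The step functions form a union of vector spaces of dimension $2g-2$, one for each splitting. If $\lambda_{2g-3}\le\frac14$, then $f\mapsto\hat f$ is proper on the span of the first $2g-2$ eigenfunctions. It therefore has local degrees, which do not change when the surface is deformed. If a splitting is short, these degrees identify it.

\medskip
For the first eigenvalue we determine the number of components.

\begin{thm}\label{count}
Let $0<c\le\frac14$. Then $\M_g\setminus\B_g^1(c)$ has exactly two components if $g=2$, and is connected if $g\ge3$.
\end{thm}

\begin{thm}\label{two}
Let $g=2$ and $0<c\le\frac14$.
\begin{enumerate}
\item[(i)] The space $\T_2$ deformation retracts onto $\{\lambda_1\ge c\}$, equivariantly for the mapping class group.
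\item[(ii)] The set $\{\lambda_1>c\}$ is contractible. In particular $\B_2^1(c)$ is connected.
\item[(iii)] The components of $\{\lambda_1\le c\}$ are contractible and are in equivariant bijection with the splittings.
\end{enumerate}
\end{thm}

Both theorems depend on a gradient estimate. Keep an eigenfunction $f$ of $S$ fixed and differentiate its Rayleigh quotient with respect to the hyperbolic metric. This gives a cotangent vector $\xi_f$ to $\T_g$ (see Lemma \ref{var}), which equals $d\lambda$ if the eigenvalue $\lambda$ is simple. We measure it in the norm dual to the Teichm\"uller metric.

\begin{thm}\label{grad}
Every eigenfunction $f$ with eigenvalue $\lambda>0$ satisfies
\begin{equation*}
\|\xi_f\|>\lambda(1-4\lambda).
\end{equation*}
In particular a simple small eigenvalue has no critical point, and $\lambda_1$ has no local minimum of value at most $\frac14$.
\end{thm}

\noindent\textbf{Sketch of the proof.}
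The quadratic differential representing $\xi_f$ can be written in terms of $f$ and the Hessian of the positive function $v=\lambda(2-\Delta)^{-1}f^2$. Bochner's formula for $\log v$, integrated against $v$, controls this Hessian. We then evaluate the quadratic differential along the level lines of $f$.

\medskip
The threshold $\frac14$ is sharp in Theorems \ref{sep} and \ref{grad}; see Remarks \ref{sharp1} and \ref{sharp2}. We do not know whether the bound $t_g$ in Theorem \ref{sep} is exact for $g\ge3$. Nor do our results decide whether $\B_g^1(\frac14)$ is non-empty for every $g$.

\section{Preliminaries}
We write $N=2g-2$, and $|A|$ for the area of $A$.

\subsection{Teichm\"uller space}
Points of $\T_g$ are represented by hyperbolic metrics on a fixed surface $\Sigma$. Locally these can be chosen to depend smoothly on the point \cite{T}. The Teichm\"uller metric is a complete, continuous Finsler metric, invariant under the mapping class group. A holomorphic quadratic differential $\varphi$ defines the cotangent vector $\mu\mapsto\re\int\mu\varphi$ on Beltrami differentials, whose norm is $\int|\varphi|$ \cite{Hu}.

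For a multicurve $\Gamma$, let $W_\epsilon(\Gamma)\subset\T_g$ be the set where all curves of $\Gamma$ have length less than $\epsilon$. It is convex in Fenchel--Nielsen coordinates adapted to $\Gamma$, hence contractible. Let $Y_\epsilon$ be the union of the $W_\epsilon(\Gamma)$ over all $\Gamma$ with $3g-4$ curves. This set is connected (Lemma \ref{conn}).

\subsection{Collars}
A simple closed geodesic of length $\ell$ has an embedded \emph{collar} with metric
\begin{equation*}
d\rho^2+\ell^2\cosh^2\!\rho\,d\theta^2,\qquad\theta\in\R/\mathbb Z,\quad\cosh\rho<\coth(\ell/2).
\end{equation*}
It contains the region $\ell\cosh\rho\le2$. Disjoint geodesics have disjoint collars, and simple closed geodesics of length at most $1$ are disjoint \cite[\S4.1]{B}.

Fermi coordinates give a metric of the same form on $\mathbb H$ and on any hyperbolic cylinder. For $\phi$ of compact support and $w=\sqrt{\cosh\rho}\,\phi$, integration by parts gives
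\begin{equation}\label{hardy}
\int\phi_\rho^2\cosh\rho\,d\rho=\int\Big(w_\rho^2+\Big(\frac14+\frac1{4\cosh^2\rho}\Big)w^2\Big)d\rho.
\end{equation}
By density, $\int|\nabla\phi|^2\ge\frac14\int(1+\cosh^{-2}\rho)\phi^2>\frac14\int\phi^2$ for every non-zero $\phi\in H^1$ on $\mathbb H$ or on such a cylinder.

\subsection{Eigenvalue bounds}
We use the following two theorems.

\begin{thm}[Otal--Rosas \cite{O-R}]\label{OR}
Every $S\in\T_g$ has $\lambda_{2g-2}(S)>\frac14$.
\end{thm}

\begin{thm}[Schoen--Wolpert--Yau \cite{SWY}]\label{SWY}
There is $b_g>0$ such that every $S\in\T_g$ has a separating multicurve of total length at most $\lambda_1(S)/b_g$.
\end{thm}

We also need the usual test functions. Let $V_\Gamma$ be the vector space of functions that are constant on each piece of $\Gamma$. For $S\in W_\epsilon(\Gamma)$ with $\epsilon\le1/(8g)$ and $u\in V_\Gamma$, define a Lipschitz function $Lu$ on $S$ as follows. Realize $\Gamma$ by geodesics of $S$, keep $u$ outside the bands $|\rho|\le1$ around them, and interpolate affinely in $\rho$ across each band.

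\begin{lem}\label{test}
The linear map $L$ is injective and $\int|\nabla Lu|^2\le8g\epsilon\int(Lu)^2$. Hence $\lambda_{m-1}\le8g\epsilon$ on $W_\epsilon(\Gamma)$ if $\Gamma$ has $m$ pieces.
\end{lem}

\begin{proof}
Let $\max|u|=1$. The bands have total area at most $(3g-3)\,2\epsilon\sinh1\le8g\epsilon\le1$, and $|\nabla Lu|\le1$ on them. Every piece has area at least $2\pi$, so $|Lu|=1$ on a set of area greater than $1$. The last assertion follows by min-max.
\end{proof}

\section{Arbitrary genus: Proof of Theorem \ref{sep}}
The idea of keeping only the topologically essential part of a nodal domain is due to Otal \cite{O} and Otal--Rosas \cite{O-R}, who build on S\'evennec \cite{Se}. We apply it to all levels of a function at once, which produces a continuous map.

\subsection{Straightening a function}
Fix a reference hyperbolic metric on $\Sigma$ and realize multicurves by its geodesics. A \emph{block} is the closure of a union of pieces of some multicurve; $\emptyset$ and $\Sigma$ are blocks. The area of a block is a multiple of $2\pi$. If $A\subsetneq A'$ are blocks, then $|A|<|A'|$. Moreover no frontier geodesic of $A$ crosses one of $A'$, since it would then leave $A'$. So a chain of blocks is finite, and its members are made of pieces of a single multicurve.

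Call a compact connected subsurface $F\subset\Sigma$ \emph{large} if the image of $\pi_1(F)$ in $\pi_1(\Sigma)$ is non-abelian. Adding to $F$ the discs bounded by its contractible boundary curves gives an incompressible subsurface of negative Euler characteristic. Its interior is isotopic to a piece of a geodesic multicurve, and we let $\core(F)$ be the closure of that piece. Disjoint large subsurfaces stay disjoint when the discs are added, so they give distinct pieces of a common multicurve. One can also describe $\core(F)$ as the projection of the convex hull of the limit set of the image of $\pi_1(F)$. This shows that it increases with $F$.

For any compact subsurface $F$, let $\core(F)$ be the union of the cores of its large components. This is a block, and it increases with $F$. If $U$ is open, any two compact subsurfaces of $U$ lie in a third. So there is a greatest block among their cores, and we call it $\core(U)$. By construction:
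\begin{enumerate}
\item[(a)] $U\subset U'$ implies $\core(U)\subset\core(U')$;
\item[(b)] $\core(U)=\emptyset$ if and only if the fundamental group of each component of $U$ has abelian image in $\pi_1(\Sigma)$;
\item[(c)] the cores of disjoint open sets have disjoint interiors.
\end{enumerate}

Let $\V\subset L^\infty(\Sigma)$ be the union of all the spaces $V_\Gamma$. For $f\in C(\Sigma)$ put
\begin{equation*}
\hat f(x)=\sup\{t:x\in\core\{f>t\}\}.
\end{equation*}
These cores form a chain running from $\Sigma$ to $\emptyset$, so $\hat f\in\V$. Property (a) and the definition give
\begin{equation}\label{lip}
\|\hat f_1-\hat f_2\|_\infty\le\|f_1-f_2\|_\infty,\qquad\widehat{sf}=s\hat f\quad(s\ge0).
\end{equation}
A diffeomorphism of $\Sigma$ permutes the blocks, through its action on isotopy classes. It thus acts on $\V$, linearly on each $V_\Gamma$, and $f\mapsto\hat f$ is equivariant. Diffeomorphisms isotopic to the identity act trivially on $\V$.

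For $S\in\T_g$ write $Q_S(f)=\int_S(|\nabla f|^2-\frac14f^2)$.

\begin{lem}\label{nonzero}
If $f\ne0$ is Lipschitz and $Q_S(f)\le0$, then $\hat f\neq0$.
\end{lem}

\begin{proof}
Suppose that $\{f>0\}$ and $\{f<0\}$ both have empty core. By (b), each component $U$ of $\{f\ne0\}$ lifts isometrically to $\mathbb H$ or to a hyperbolic cylinder covering $S$. The lift of $f|_U$, extended by zero, is Lipschitz and lies in $H^1$. By \eqref{hardy}, $\int_U(|\nabla f|^2-\frac14f^2)>0$. Summing over $U$ gives $Q_S(f)>0$, a contradiction.

So one of the two sets contains a large compact subsurface. Hence for some $t>0$ either $\{f>t\}$ or $\{f<-t\}$ has non-empty core. In the first case $\hat f\ge t$ on this core. In the second case $\hat f\le-t$ on its interior, by (c).
\end{proof}

\subsection{Local degrees}
A \emph{labelling} of a splitting $D$ is a function $u\in V_D$ that takes the values $1,\dots,N$ on the $N$ pieces. Let $B(u)$ be the open ball of radius $\frac12$ about $u$ in $\V$.

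\begin{claim}\label{ball}
$B(u)$ is contained in $V_D\cong\R^N$.
\end{claim}

\begin{proof}
Let $u'\in B(u)\cap V_\Gamma$. The integer-valued function $u$ is within less than $\frac12$ of a constant on each piece of $\Gamma$. So, up to a null set, this piece lies in one piece of $D$. The former has area at least $2\pi$ and the latter has area $2\pi$, so they agree up to a null set.
\end{proof}

Call a linear map $A:\R^N\to C(\Sigma)$ \emph{admissible} if $\widehat{Ax}\ne0$ for all $x\ne0$. By \eqref{lip} there is then $\delta>0$ with $\|\widehat{Ax}\|_\infty\ge\delta|x|$, and all linear maps at distance less than $\delta$ from $A$ are admissible. The map $x\mapsto\widehat{Ax}$ is continuous and proper. By Claim \ref{ball} its restriction to the preimage of $B(u)$ is a proper map from an open subset of $\R^N$ to an open ball of dimension $N$. Let
\begin{equation*}
\deg(A,u)\in\mathbb Z/2
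\end{equation*}
be its Brouwer degree modulo two. This depends on $A$ only through the image of $A$. It is constant along a path of admissible maps, because $\delta$ can be chosen uniformly along the path.

Let $X=\{\lambda_{N-1}\le\frac14\}$. For $S\in X$ let $E_S$ be the sum of the eigenspaces with eigenvalue in $[0,\frac14]$. By Theorem \ref{OR}, $\dim E_S=N$ and $\lambda_{N-1}(S)<\lambda_N(S)$. Thus $E_S\subset C(\Sigma)$ varies continuously with the metric. By Lemma \ref{nonzero} an isomorphism $A:\R^N\to E_S$ is admissible. Define
\begin{equation*}
\Lambda(S)=\{u:u\text{ is a labelling of some splitting and }\deg(A,u)=1\}.
\end{equation*}
The function $\Lambda$ is equivariant for the mapping class group. It is locally constant on $X$, since the number $\delta$ above does not depend on $u$.

\begin{prop}\label{pinched}
Let $D$ be a splitting and $\epsilon\le\epsilon_0:=1/(40g)$. Then $W_\epsilon(D)\subset X$, and for $S\in W_\epsilon(D)$ the set $\Lambda(S)$ consists exactly of the labellings of $D$. In particular, different splittings give different components of $X$.
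\end{prop}

\begin{proof}
By Lemma \ref{test}, $S\in X$ and $Q_S(Lu)<0$ for all non-zero $u\in V_D$. Let $\Pi$ be the $L^2$-projection onto $E_S$ and put $L_t=\Pi L+t(1-\Pi)L$ for $0\le t\le1$. The spaces $E_S$ and $E_S^\perp$ are orthogonal for $Q_S$, and $Q_S\ge0$ on $E_S^\perp$. Therefore
\begin{equation*}
Q_S(L_tu)=Q_S(\Pi Lu)+t^2Q_S((1-\Pi)Lu)\le Q_S(Lu)<0.
\end{equation*}
By Lemma \ref{nonzero} every $L_t$ is admissible. In particular $L_0$ is an isomorphism onto $E_S$, and $\Lambda(S)$ can be computed from $L_1=L$.

If $s$ is not a value of $u$, the set $\{Lu>s\}$ is bounded by circles $\rho=\text{const}$ in the bands. Its core is the closure of the union of the pieces on which $u>s$. Hence $\widehat{Lu}=u$. The inclusion $V_D\to\V$ has degree one over each labelling of $D$, and it misses the labellings of all other splittings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
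For each of the $t_g$ types, consider the surfaces $S\in\{\lambda_{N-1}\le c\}$ for which $\Lambda(S)$ is the set of labellings of a single splitting of that type. These $t_g$ sets are disjoint, invariant under the mapping class group, and open and closed in $\{\lambda_{N-1}\le c\}$. They are non-empty by Proposition \ref{pinched} and Lemma \ref{test}. Their images in $\M_g\setminus\B_g^{2g-3}(c)$ are therefore disjoint, non-empty, open and closed.

For any $\epsilon>0$, the connected set $Y_\epsilon$ meets every $W_{\epsilon_0}(D)$ by Lemma \ref{conn}. By Proposition \ref{pinched} it cannot lie in $X$. So it contains a surface with $\lambda_{2g-3}>\frac14$, and this surface has $3g-4$ simple closed geodesics shorter than $\epsilon$.
\end{proof}

\begin{rem}\label{sharp1}
By Lemma \ref{test}, the number $3g-4$ cannot be raised. If $c>\frac14$, then \eqref{hardy} shows that a long enough collar supports $k+1$ disjointly supported functions with Rayleigh quotient below $c$. So $\B_g^k(c)$ is then bounded for every $k$, and $Y_\epsilon\subset\{\lambda_k\le c\}$ for small $\epsilon$. This inclusion also holds for $k\le2g-4$ and any $c>0$, by Lemma \ref{test}. In both cases all sufficiently pinched splittings lie in one component of $\{\lambda_k\le c\}$.
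\end{rem}

\section{Variation of eigenvalues: Proof of Theorem \ref{grad}}\label{secgrad}
Let $h$ be the metric of $S$, and let $\Delta f=-\lambda f$ with $\lambda>0$ and $\int f^2=1$. Let $v$ be the solution of
\begin{equation}\label{veq}
\Delta v=2v-\lambda f^2.
\end{equation}
It is smooth, it is positive by the strong maximum principle, and $\int v=\lambda/2$. Put $\psi=\log v$ and
\begin{equation}\label{qdef}
q=df\otimes df-\tfrac12(|\nabla f|^2+\lambda f^2)h+vh-\nabla^2v.
\end{equation}
The next lemma identifies $q$ as the transverse traceless part of $df\otimes df$. This part also appears in the spectral bootstrap, where it is bounded from above \cite{Bo}. We need a lower bound.

\begin{lem}\label{var}
The tensor $q$ is the real part of a holomorphic quadratic differential $\varphi$. Along a smooth path of hyperbolic metrics starting at $h$ with infinitesimal Beltrami differential $\mu$, the Rayleigh quotient of $f$ has derivative
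\begin{equation*}
\xi_f(\mu)=-4\re\int\mu\varphi.
\end{equation*}
Consequently $\|\xi_f\|\ge4\int|q(\tau,\tau)|$ for every measurable unit vector field $\tau$.
\end{lem}

\begin{proof}
By \eqref{veq}, $\tr q=-\lambda f^2+2v-\Delta v=0$. The first two terms of \eqref{qdef} together have divergence $-2\lambda f\,df$. As the curvature is $-1$,
\begin{equation*}
\dv\nabla^2v=d\Delta v-dv=dv-2\lambda f\,df.
\end{equation*}
So $\dv q=0$, and $q=\re\varphi$ with $\varphi$ holomorphic.

Let $k$ be the derivative of the path of metrics. The derivative of the Rayleigh quotient is
\begin{equation*}
-\int\big\langle k,\ df\otimes df-\tfrac12(|\nabla f|^2-\lambda f^2)h\big\rangle
=-\int\big\langle k,\ q+\nabla^2v-(\Delta v)h+vh\big\rangle.
\end{equation*}
The derivative of the scalar curvature is $\dv\dv k-\Delta\tr k+\tr k$ \cite[Theorem 1.174]{Be}, and it vanishes. After integration by parts, only $-\int\langle k,q\rangle$ remains.

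In a coordinate with $h=\sigma|dz|^2$, the traceless part of $k$ is $2\sigma\re(\bar\mu\,dz^2)$. Hence $\langle k,q\rangle=4\re(\mu\varphi)/\sigma$, which gives the formula. Finally $\|\xi_f\|=4\int|\varphi|$ and $|q(\tau,\tau)|\le|\varphi|/\sigma$.
\end{proof}

\begin{lem}\label{bochner}
We have $\int v|\nabla^2\psi|^2\le2\lambda^2$.
\end{lem}

\begin{proof}
Bochner's formula reads
\begin{equation*}
\tfrac12\Delta|\nabla\psi|^2=|\nabla^2\psi|^2+\langle\nabla\psi,\nabla\Delta\psi\rangle-|\nabla\psi|^2.
\end{equation*}
Multiply by $v$ and integrate by parts. Using $v\nabla\psi=\nabla v$ and $\Delta\psi=\Delta v/v-|\nabla\psi|^2$, we get
\begin{align*}
\int v|\nabla^2\psi|^2&=\int\big(v+\tfrac12\Delta v\big)|\nabla\psi|^2+\int\Delta v\,\Delta\psi\\
&=\int\big(v-\tfrac12\Delta v\big)|\nabla\psi|^2+\int\frac{(\Delta v)^2}{v}.
\end{align*}
By \eqref{veq}, $v-\frac12\Delta v=\frac\lambda2f^2$ and
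\begin{equation*}
\int\frac{(\Delta v)^2}{v}=\int\Delta v\Big(2-\frac{\lambda f^2}{v}\Big)
=\lambda\int\big(2f\langle\nabla f,\nabla\psi\rangle-f^2|\nabla\psi|^2\big).
\end{equation*}
Adding the two terms and completing the square,
\begin{equation*}
\int v|\nabla^2\psi|^2=2\lambda\int\Big(|\nabla f|^2-\big|\nabla f-\tfrac12f\nabla\psi\big|^2\Big)\le2\lambda^2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
Choose a measurable unit vector field $\tau$ with $df(\tau)=0$, and identify it with its dual $1$-form. Since $\nabla^2v=v(\nabla^2\psi+d\psi\otimes d\psi)$, formula \eqref{qdef} gives
\begin{equation*}
-q(\tau,\tau)\ge\tfrac12(|\nabla f|^2+\lambda f^2)-v+v\,\nabla^2\psi(\tau,\tau).
\end{equation*}
A symmetric $2\times2$ matrix $M$ satisfies $|M|^2\ge\frac12(\tr M)^2$. Therefore
\begin{align*}
2\nabla^2\psi(\tau,\tau)&=|\nabla^2\psi+\tau\otimes\tau|^2-1-|\nabla^2\psi|^2\\
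&\ge\tfrac12(1+\Delta\psi)^2-1-|\nabla^2\psi|^2.
\end{align*}
We integrate, using $\int v=\lambda/2$ and Lemma \ref{bochner}:
\begin{equation*}
-\int q(\tau,\tau)\ge\lambda-\frac{3\lambda}4-\lambda^2+\frac14\int v(1+\Delta\psi)^2.
\end{equation*}
By Lemma \ref{var} this yields
\begin{equation}\label{main}
\|\xi_f\|\ge\lambda(1-4\lambda)+\int v(1+\Delta\psi)^2.
\end{equation}
The last integral is positive, because $\int(1+\Delta\psi)=|S|$. This proves the estimate.

Now let $\lambda=\lambda_1(S)$, simple or not. Take a smooth path $S_t$ from $S$ with unit initial velocity $Z$ such that $\xi_f(Z)=-\|\xi_f\|$. The mean of $f$ on $S_t$ is $O(t)$, so subtracting it changes the Rayleigh quotient by $O(t^2)$. Hence
\begin{equation}\label{descent}
\lambda_1(S_t)\le\lambda_1(S)-\|\xi_f\|\,t+O(t^2).
\end{equation}
If $\lambda_1(S)\le\frac14$, then $\xi_f\neq0$ and $S$ is not a local minimum.
\end{proof}

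\begin{rem}\label{sharp2}
Eigenfunctions with $\xi_f=0$ occur with eigenvalue arbitrarily close to $\frac14$. Consider the hyperbolic sphere with three cone points of order $n$. These points have disjoint embedded neighbourhoods whose radii tend to infinity with $n$. Radial test functions therefore give an eigenvalue in $(0,\frac14+o(1))$. Lift its eigenfunction to a finite regular cover that is a surface. Then $\varphi$ is invariant under the deck group, so it descends to the sphere with at most three poles, all simple. Thus $\varphi=0$.
\end{rem}

The reciprocal of $\lambda(1-4\lambda)$ is not integrable at $\frac14$. To raise $\lambda_1$ all the way to $\frac14$ within finite distance we need the second term of \eqref{main}.

\begin{prop}\label{edge}
There is $a_g>0$ such that $\|\xi_f\|\ge a_g\sqrt{\frac14-\lambda}$ whenever $\lambda=\lambda_1(S)\in[\frac18,\frac14)$.
\end{prop}

\begin{proof}
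Put $r=\sqrt{\frac14-\lambda}$ and $\eta=1/(100g)$. Let $\Gamma$ consist of the simple closed geodesics of length less than $\eta$. For $\gamma\in\Gamma$ of length $\ell$, define $\rho_\gamma>0$ by $\ell\cosh\rho_\gamma=\eta$. The regions $|\rho|\le\rho_\gamma+1$ lie in the collars, and their total area is at most $(3g-3)\,2e\eta<1$. Let $K$ be the complement in $S$ of the regions $|\rho|<\rho_\gamma$. We establish three bounds on $K$.

First, $\Gamma$ does not separate, by Lemma \ref{test} and $\lambda_1\ge\frac18$. So $K$ is connected. The injectivity radius on $K$ is at least $\operatorname{arcsinh}(\eta/2)$ \cite[Theorem 4.1.6]{B}. By packing discs, the diameter of $K$ in $S$ is at most some $d_g$. The lift of $v$ to $\mathbb H$ is the convolution of the lift of $\lambda f^2$ with the Green function $G$ of $2-\Delta$, which is a positive decreasing function of the distance. Hence
\begin{equation}\label{e1}
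\min_Kv\ge\tfrac18G(d_g)\int_Kf^2.
\end{equation}

Second, $\int\Delta\psi=0$ gives $\int|\nabla\psi|^2=\int\Delta v/v\le2|S|$. Let $\chi$ be $0$ outside $K$, $|\rho|-\rho_\gamma$ where $\rho_\gamma\le|\rho|\le\rho_\gamma+1$, and $1$ elsewhere. Since $|S|\ge4\pi$,
\begin{equation*}
\int\chi(1+\Delta\psi)=\int\chi-\int\langle\nabla\chi,\nabla\psi\rangle\ge|S|-1-\sqrt{2|S|}\ge\tfrac12|S|.
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e2}
\int_K(1+\Delta\psi)^2\ge\tfrac14|S|>1.
\end{equation}

Third, in the collar of $\gamma\in\Gamma$ the function $w=\sqrt{\cosh\rho}\,f$ satisfies
\begin{equation*}
w_{\rho\rho}+\frac{w_{\theta\theta}}{\ell^2\cosh^2\rho}=\Big(r^2+\frac1{4\cosh^2\rho}\Big)w.
\end{equation*}
So $H(\rho)=\ell\int_0^1w^2\,d\theta$ satisfies $H''\ge r^2H$. The integral of $H$ over an interval is the integral of $f^2$ over the corresponding annulus. Let $m_\gamma$ be the integral of $f^2$ over $\rho_\gamma\le|\rho|\le\rho_\gamma+1$, and choose $s\in[\rho_\gamma,\rho_\gamma+1]$ with $H(s)+H(-s)\le m_\gamma$. By the maximum principle,
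\begin{equation*}
H(\rho)\le H(s)e^{-r(s-\rho)}+H(-s)e^{-r(s+\rho)}\qquad(|\rho|\le s).
\end{equation*}
Thus $\int_{-s}^sH\le m_\gamma/r$. As $\sum m_\gamma\le\int_Kf^2$, we obtain $1\le(1+1/r)\int_Kf^2$, and so
\begin{equation}\label{e3}
\int_Kf^2\ge r/2.
\end{equation}
Inserting \eqref{e1}, \eqref{e2} and \eqref{e3} in \eqref{main} proves the proposition with $a_g=G(d_g)/16$.
\end{proof}

\section{The first eigenvalue: Proofs of Theorems \ref{count} and \ref{two}}
\subsection{Proof of Theorem \ref{two}}
We use a flow, as is done for the systole in \cite{J-W}. Let $O\subset\T_2$ be the open set where $\lambda_1$ is simple, hence smooth, and $d\lambda_1\neq0$. By Theorems \ref{OR} and \ref{grad}, $O$ contains the closed set $\{\lambda_1\le\frac14\}$. Near each point of $O$ there is a smooth vector field $Z$ with
\begin{equation*}
d\lambda_1(Z)=1,\qquad\|Z\|<2/\|d\lambda_1\|.
\end{equation*}
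These conditions are convex and invariant under the mapping class group, which acts properly discontinuously. By averaging and a partition of unity we get an invariant field $Z$ with these properties on all of $O$.

Parametrize the orbits of $Z$ by the value $s$ of $\lambda_1$. By Theorem \ref{grad} their speed is at most $4/s$ for $s\le\frac18$. By Proposition \ref{edge} it is at most $2a_2^{-1}(\frac14-s)^{-1/2}$ for $\frac18\le s<\frac14$. So an arc of an orbit on which $0<s_0\le s\le\frac14$ has finite length. By completeness it stays in a compact subset of $\{\lambda_1\le\frac14\}\subset O$. It follows that every orbit meeting $\{\lambda_1\le\frac14\}$ is defined for all $s\in(0,\frac14]$. The flow thus gives an equivariant homeomorphism
\begin{equation}\label{product}
\{\lambda_1\le\tfrac14\}\cong\{\lambda_1=\tfrac14\}\times(0,\tfrac14]
\end{equation}
whose second coordinate is $\lambda_1$.

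Where the second coordinate is less than $c$, move it linearly to $c$, and fix all other points of $\T_2$. This proves (i). Hence $\{\lambda_1\ge c\}$ is contractible. Since $\{\lambda_1=c\}\subset O$, it is a manifold with boundary whose interior is $\{\lambda_1>c\}$. This proves (ii).

For (iii), choose $\epsilon\le\epsilon_0$ with $16\epsilon\le c$, and $0<c'<\min(c,b_2\epsilon)$. In genus two every separating multicurve contains a splitting. So Theorem \ref{SWY} and Lemma \ref{test} give
\begin{equation*}
\{\lambda_1\le c'\}\subset\bigcup_DW_\epsilon(D)\subset\{\lambda_1\le c\},
\end{equation*}
the union being over all splittings. Let $C$ be a component of $\{\lambda_1\le c\}$. By \eqref{product} it deformation retracts onto $C'=C\cap\{\lambda_1\le c'\}$. Each $W_\epsilon(D)$ that meets $C$ lies in $C$, and by Proposition \ref{pinched} at most one does. Hence
\begin{equation*}
C'\subset W_\epsilon(D)\subset C
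\end{equation*}
for exactly one $D$, and $C\mapsto D$ is an equivariant bijection. The homotopy equivalence $C'\to C$ factors through the contractible set $W_\epsilon(D)$, so $C$ is contractible. \qed

\subsection{Proof of Theorem \ref{count}}
There are two types of splittings in genus two: one separating curve, or three non-separating curves. So $\M_2\setminus\B_2^1(c)$ has at most two components by Theorem \ref{two}(iii), and at least two by Theorem \ref{sep}.

Let $g\ge3$. We prove the stronger statement that $\{\lambda_1\le c\}\subset\T_g$ is connected. Let $C$ be one of its components.

\begin{claim}\label{inf}
$\inf_C\lambda_1=0$.
\end{claim}

\begin{proof}
Call the infimum $m$. If $S\in C$, the path in \eqref{descent} lowers $\lambda_1$ and so stays in $C$ for small $t\ge0$. In particular $m<\frac14$. The set $C$ is closed, hence complete for the Teichm\"uller distance $d_T$. For each $\delta>0$, Ekeland's variational principle \cite{E} gives $S\in C$ with $\lambda:=\lambda_1(S)\le m+\delta$ and
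\begin{equation*}
\lambda_1(S')\ge\lambda-\delta\,d_T(S,S')\qquad\text{for all }S'\in C.
\end{equation*}
Take $S'=S_t$, for which $d_T(S,S_t)\le t+o(t)$. Then \eqref{descent} and Theorem \ref{grad} give $\lambda(1-4\lambda)\le\delta$. Letting $\delta\to0$ we get $m(1-4m)\le0$, so $m=0$.
\end{proof}

Put $\epsilon=c/(8g)$. By Claim \ref{inf} and Theorem \ref{SWY}, $C$ meets $W_\epsilon(\Gamma)$ for some separating $\Gamma$. By Lemma \ref{test} it contains this connected set, and so it meets $Y_\epsilon$ by Lemma \ref{conn}. A multicurve with $3g-4$ curves has at least $2g-3\ge2$ pieces, so $Y_\epsilon\subset\{\lambda_1\le c\}$. As $Y_\epsilon$ is connected, it lies in $C$. Thus every component contains $Y_\epsilon$, and there is only one. \qed

\appendix
\section{}
We record the connectedness statement used above.

\begin{lem}\label{conn}
For every $\epsilon>0$ the set $Y_\epsilon$ is connected. It meets $W_\delta(\Gamma)$ for every multicurve $\Gamma$ and every $\delta>0$.
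\end{lem}

\begin{proof}
Every multicurve $\Gamma$ extends to a pants decomposition $P$, and $W_{\min(\epsilon,\delta)}(P)\subset Y_\epsilon\cap W_\delta(\Gamma)$. This is the second assertion.

If $\Gamma$ has $3g-4$ curves, the connected set $W_\epsilon(\Gamma)$ contains $W_\epsilon(P)$ for every pants decomposition $P\supset\Gamma$. By Hatcher and Thurston \cite{H-T}, any two pants decompositions are joined by a finite sequence in which consecutive terms share $3g-4$ curves. So all the sets $W_\epsilon(P)$, and with them all the sets making up $Y_\epsilon$, lie in one component of $Y_\epsilon$.
\end{proof}

\begin{thebibliography}{BMM}
\bibitem[A-M]{A-M} N. Anantharaman and L. Monk, \emph{Friedman--Ramanujan functions in random hyperbolic geometry and application to spectral gaps II}, preprint, 2025.
\bibitem[BMM]{BMM} W. Ballmann, H. Matthiesen and S. Mondal, \emph{Small eigenvalues of surfaces: old and new}, arXiv:1710.00021.
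\bibitem[Be]{Be} A. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem[Bo]{Bo} J. Bonifacio, \emph{Bootstrap bounds on closed hyperbolic manifolds}, arXiv:2107.09674.
\bibitem[B]{B} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem[E]{E} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.
\bibitem[H-T]{H-T} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980), 221--237.
\bibitem[H-P]{H-P} L. Hatcher and B. Petri, \emph{Spectral gaps of double covers of hyperbolic surfaces}, arXiv:2610.07193.
\bibitem[HMT]{HMT} W. Hide, D. Macera and J. Thomas, \emph{Spectral gap with polynomial rate for Weil--Petersson random surfaces}, arXiv:2508.14874.
\bibitem[H-M]{H-M} W. Hide and M. Magee, \emph{Near optimal spectral gaps for hyperbolic surfaces}, Ann. of Math. 198 (2023), 791--824.
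\bibitem[Hu]{Hu} J. H. Hubbard, \emph{Teichm\"uller theory and applications to geometry, topology, and dynamics}, Vol. 1, Matrix Editions, 2006.
\bibitem[Ja]{Ja} P. Jammes, \emph{Systole and small eigenvalues of hyperbolic surfaces} (in French), arXiv:2111.08985.
\bibitem[J-W]{J-W} L. Ji and S. Wolpert, \emph{A cofinite universal space for proper actions for mapping class groups}, arXiv:0811.3871.
\bibitem[M]{M} S. Mondal, \emph{On largeness and multiplicity of the first eigenvalue of hyperbolic surfaces}, arXiv:1406.1080.
\bibitem[O]{O} J.-P. Otal, \emph{Three topological properties of small eigenfunctions on hyperbolic surfaces}, in: Geometry and dynamics of groups and spaces, Progr. Math. 265, Birkh\"auser, 2008.
\bibitem[O-R]{O-R} J.-P. Otal and E. Rosas, \emph{Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$}, Duke Math. J. 150 (2009), 101--115.
\bibitem[SWY]{SWY} R. Schoen, S. Wolpert and S.-T. Yau, \emph{Geometric bounds on the low eigenvalues of a compact surface}, Proc. Sympos. Pure Math. 36 (1980), 279--285.
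\bibitem[Se]{Se} B. S\'evennec, \emph{Multiplicity of the second Schr\"odinger eigenvalue on closed surfaces}, Math. Ann. 324 (2002), 195--211.
\bibitem[T]{T} A. Tromba, \emph{Teichm\"uller theory in Riemannian geometry}, Birkh\"auser, 1992.
\end{thebibliography}

\end{document}
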